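\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{url,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tn}{\mathbb{T}^n}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A short proof of the Wasserstein--{\L}ojasiewicz inequality]
{A short proof of the Wasserstein--{\L}ojasiewicz inequality and of convergence for the McKean--Vlasov equation}
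\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi, Jeong and Seo proved a {\L}ojasiewicz inequality for the McKean--Vlasov free energy on the flat torus with analytic potentials, and deduced that solutions which do not blow up converge to a stationary state. We give a short, self-contained proof of both theorems. After the interaction kernel is split into a trigonometric polynomial and a small remainder, one application of the contraction principle reduces the energy to an analytic function of finitely many variables. No transport coordinates, Hessian or Fredholm theory are used. The inequality holds uniformly for bounded densities near any energy level, and the potentials need not be analytic.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of the McKean--Vlasov equation
\begin{equation}\label{MV}
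\partial_t\rho=\Delta\rho+\nabla\cdot\big(\rho\,\nabla(V+W*\rho)\big)
\end{equation}
for a probability density $\rho$ on $\Tn=\R^n/\mathbb{Z}^n$, $n\ge1$. Here $V$ is an external potential and $W$ is an even interaction kernel. In the sense of \cite{JKO,Otto}, the equation is the Wasserstein gradient flow of
\begin{equation}\label{energy}
\cF(\rho)=\int\rho\log\rho\,dx+\int V\rho\,dx+\frac12\int\rho\,(W*\rho)\,dx,
\end{equation}
and smooth positive solutions lose energy at the rate
\begin{equation}\label{dissipation}
\cI(\rho)=\int|\nabla(\log\rho+V+W*\rho)|^2\rho\,dx .
\end{equation}
There may be a continuum of stationary states, so compactness of a trajectory does not by itself give convergence. Choi, Jeong and Seo \cite{CJS} obtained convergence for analytic $V$ and $W$, with $W$ allowed a Coulomb singularity, by proving that $\cI^{1/2}$ dominates a power of $|\cF-\cF(\rho_*)|$ near each stationary state $\rho_*$.

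\medskip
\noindent\textbf{Main result.}
We reprove their inequality and their convergence theorem by an elementary argument; see Theorems~\ref{thm-LS} and~\ref{thm-conv}. The argument never linearizes at an equilibrium. It therefore gives one inequality for all densities below a given height whose energy is near a given level, and this shortens the proof of convergence as well. No result of \cite{CJS} and no infinite-dimensional {\L}ojasiewicz--Simon theorem is used.

\medskip
\noindent\textbf{{\L}ojasiewicz inequality.}
The only deep input is the following classical theorem \cite{Loj}. If $f$ is real analytic near $a_0\in\R^m$, then there are $\theta\in[1/2,1)$ and $C<\infty$ such that
\begin{equation}\label{classical}
|f(a)-f(a_0)|^{\theta}\le C\,|\nabla f(a)|
\end{equation}
for all $a$ in a neighborhood of $a_0$.

\medskip
\noindent\textbf{Prior results and background.}
We recall the work closest to ours and indicate what is borrowed from it. A broader survey can be found in \cite{CJS}.

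\smallskip
\noindent\emph{Transport coordinates.}
The proof in \cite{CJS} writes $\rho=(\mathrm{id}+\nabla\phi)_\#\rho_*$. It shows that the gradient of the energy is analytic in this chart and that the Hessian is Fredholm, by Calder\'on--Zygmund theory. It then carries out the Lyapunov--Schmidt reduction of Simon \cite{Simon} and Jendoubi \cite{Jendoubi} in two Sobolev norms, and returns to densities by inverting a Monge--Amp\`ere operator. Analyticity of the potentials is needed because they are composed with the transport map. For the Keller--Segel system, Choi and Seo \cite[Appendix~B]{CS} perform the reduction in linearized transport coordinates.

\smallskip
\noindent\emph{Density coordinates.}
As a function of the density, \eqref{energy} is an entropy plus a quadratic polynomial, so its analyticity does not depend on that of $V$ and $W$. This point of view is well established for nonlocal phase separation: local {\L}ojasiewicz--Simon inequalities for such energies are due to Feireisl, Issard-Roch and Petzeltov\'a \cite{FIP} and to Gajewski and Griepentrog \cite{GG}. See also \cite{FLP} for the Keller--Segel model and \cite{CLPZ} for Liouville systems. These results concern a neighborhood of one equilibrium and rest on an analysis of the linearization there. We use the same variable but a different reduction.

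\smallskip
\noindent\emph{Gibbs maps and finite-dimensional reductions.}
Monmarch\'e and Reygner \cite{MR} compare $\rho$ with the Gibbs density of its own potential, and reduce local log-Sobolev inequalities to a fixed-point problem for moments when the interaction is parametrized by moments. Related coarse-grained energies are studied in \cite{Mon}. Eliminating all high modes at once by a contraction is an old device in critical point theory; see Amann and Zehnder \cite{AZ}. Our proof combines these two ideas. The final comparison with the reduced energy follows the pattern of \cite{Simon,Jendoubi}, and making \eqref{classical} uniform on a compact level set is standard; see, e.g., \cite{BST}.

\medskip
\noindent\textbf{Remark on the notion of solution.}
A \emph{distributional solution} is a measurable family of probability densities $\rho(t)$, $t>0$, such that the flux $\rho\,(\nabla V+\nabla W*\rho)$ is locally integrable on $(0,\infty)\times\Tn$ and \eqref{MV} holds in distributions. As usual, $\rho$ is modified on a null set of times so as to be weakly continuous. Existence of solutions is not discussed here.

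\subsection{Main theorems}
We write $\|\cdot\|_q$ for the norm of $L^q(\Tn)$ and $|z|$ for the distance from $z\in\Tn$ to $0$. Two sets of hypotheses are used.
\begin{enumerate}[label=\textbf{(H\arabic*)},ref=H\arabic*]
\item\label{H1} $V\in L^\infty(\Tn)$, and $W\in L^1(\Tn)$ is even.
\item\label{H2} $V\in C^\infty(\Tn)$, and $W$ is even, locally Lipschitz on $\Tn\setminus\{0\}$, and satisfies $|\nabla W(z)|\le C_W|z|^{1-n}$ almost everywhere.
\end{enumerate}
Assumptions (A1)--(A3) of \cite{CJS} require that $V$ be analytic, that $W$ be even, and that $|\nabla^kW(z)|\le C^{k+1}k!\,|z|^{2-n-k}$ for all $k\ge1$. The case $k=1$ gives (\ref{H2}). In turn, (\ref{H2}) implies $W\in W^{1,1}(\Tn)$, and hence (\ref{H1}). Indeed, for $n\ge2$, integration along rays gives $|W(z)|\le C|z|^{3/2-n}$, so $W$ is integrable and the boundary terms on small spheres tend to zero. For $n=1$, the one-sided limits of $W$ at $0$ exist and agree by evenness.

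For $M\ge1$, let $\cP_M$ be the set of probability densities with $\rho\le M$. The \emph{Gibbs map} is
\[
\Gamma(\phi)=\frac{e^{-V-\phi}}{\int e^{-V-\phi}\,dx}.
\]
Given $\rho\in\cP_M$, put $\gamma=\Gamma(W*\rho)$ and $w=\rho/\gamma$. Under (\ref{H1}) we read \eqref{dissipation} as
\begin{equation}\label{fisher}
\cI(\rho)=\int_{\{w>0\}}\frac{|\nabla w|^2}{w}\,\gamma\,dx\quad\text{if }w\in W^{1,1},
\end{equation}
and $\cI(\rho)=\infty$ otherwise. Under (\ref{H2}), the function $V+W*\rho$ is Lipschitz, and \eqref{fisher} equals \eqref{dissipation} for every $\rho\in\cP_M\cap W^{1,1}$.

\begin{theorem}[Wasserstein--{\L}ojasiewicz inequality]\label{thm-LS}
Assume \textup{(\ref{H1})}. For every $M\ge1$ and $\ell\in\R$ there exist $\theta\in[1/2,1)$ and $c,\delta>0$ such that
\begin{equation}\label{eq-LS}
\cI(\rho)^{1/2}\ge c\,|\cF(\rho)-\ell|^{\theta}
\end{equation}
for all $\rho\in\cP_M$ with $|\cF(\rho)-\ell|\le\delta$.

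In particular, let $p>n$ and let $\rho_*$ be a bounded probability density. Then there exist $\theta\in[1/2,1)$ and $c,\sigma>0$ such that \eqref{eq-LS} holds with $\ell=\cF(\rho_*)$ for every probability density $\rho$ with $\|\rho-\rho_*\|_{W^{1,p}}\le\sigma$.
\end{theorem}

For a classical stationary solution $\rho_*$, the second statement gives \cite[Theorem~1.1]{CJS}. The next two results contain \cite[Theorem~1.3 and Corollary~1.4]{CJS}.

\begin{theorem}[global convergence]\label{thm-conv}
Assume \textup{(\ref{H2})}, and let $\rho$ be a distributional solution of \eqref{MV} such that
\begin{equation}\label{noblowup}
\sup_{t>0}\|\rho(t)\|_p<\infty\quad\text{for some }p>\max(\tfrac n2,1).
\end{equation}
Then there is a smooth positive stationary solution $\rho_*$ such that $\rho(t)\to\rho_*$ in $C^\infty(\Tn)$ as $t\to\infty$.
\end{theorem}

\begin{corollary}[rate of convergence]\label{cor-rate}
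In Theorem~\ref{thm-conv}, let $\theta\in[1/2,1)$ and $c>0$ be any constants for which $\rho(t)$ satisfies \eqref{eq-LS} with $\ell=\cF(\rho_*)$ for all large $t$. Then, for $t\ge1$, the $2$-Wasserstein distance satisfies
\[
d_2(\rho(t),\rho_*)\le C
\begin{cases}
e^{-c^2t/2}&\text{if }\theta=\frac12,\\[2pt]
t^{-\frac{1-\theta}{2\theta-1}}&\text{if }\theta\in(\frac12,1).
\end{cases}
\]
\end{corollary}

\subsection{Main idea}
Equilibria solve $\rho=\Gamma(W*\rho)$. We measure the failure of this equation by the \emph{residual}
\[
\cR(\rho)=\|\rho-\Gamma(W*\rho)\|_2 .
\]
The Poincar\'e inequality gives $\cR^2\le C\cI$ on $\cP_M$. Theorem~\ref{thm-LS} therefore follows from a statement that involves no spatial derivatives.

\begin{theorem}[{\L}ojasiewicz inequality for the residual]\label{thm-res}
Assume \textup{(\ref{H1})}. For every $M\ge1$ and $\ell\in\R$ there exist $\theta\in[1/2,1)$, $\delta>0$ and $C<\infty$ such that
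\[
|\cF(\rho)-\ell|^\theta\le C\,\cR(\rho)
\]
for all $\rho\in\cP_M$ with $|\cF(\rho)-\ell|\le\delta$.
\end{theorem}

To prove it, write $W=W_0+W_1$, where $W_0$ is a trigonometric polynomial and $\|W_1\|_1$ is small. The field $a=W_0*\rho$ lies in a finite-dimensional space. If $a$ is frozen, the remaining interaction is weak, and the equation $u=\Gamma(a+W_1*u)$ has a solution $\rho_a$ given by the contraction principle. This solution is analytic in $a$ because the exponential function is analytic. The same contraction estimate gives $\|\rho-\rho_a\|_2\le2\cR(\rho)$, which is enough to transfer \eqref{classical} from $a\mapsto\cF(\rho_a)$ to $\cF$.

\subsection{Examples and application}

\begin{example}[Keller--Segel equation]
The parabolic--elliptic Keller--Segel system is \eqref{MV} with $W$ a multiple of the Green function of $-\Delta+\alpha$ on $\Tn$, where $\alpha\ge0$ (the zero-mean Green function if $\alpha=0$). This kernel is even and smooth away from $0$. Near $0$ it differs from a multiple of the Euclidean fundamental solution by a smooth function. Hence (\ref{H2}) holds for every smooth $V$.
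\end{example}

\begin{example}[radial interaction potential]
Let $W(z)=\omega(|z|^2)$, where $\omega\in C^1(0,\infty)$ and $|\omega'(s)|\le Cs^{-n/2}$ for $0<s\le n/4$. Then $W$ satisfies (\ref{H2}), since $|z|$ is Lipschitz on $\Tn$. The cut locus needs no separate treatment; compare \cite[Theorem~6.3]{CJS}.
\end{example}

\begin{remark}[on analyticity]
It is asked in \cite[Remark~1.11]{CJS} whether non-analytic potentials can produce a bounded trajectory that does not converge. By Theorem~\ref{thm-conv} they cannot within the class (\ref{H2}), which includes all smooth $V$ and all smooth even $W$.
\end{remark}

\textit{Organization of the paper:}
Section~\ref{sec-gibbs} constructs the family $\rho_a$, and Section~\ref{sec-res} proves Theorem~\ref{thm-res}. Section~\ref{sec-main} proves Theorems~\ref{thm-LS} and~\ref{thm-conv} and Corollary~\ref{cor-rate}, including the parabolic regularity that is needed. Section~\ref{sec-app} gives a consequence for the energies of equilibria.

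\section{Analyticity of Gibbs map}\label{sec-gibbs}

\subsection{Setting}
In Sections~\ref{sec-gibbs} and~\ref{sec-res} we assume (\ref{H1}) and fix $M\ge1$. Set
\[
A=(\|W\|_1+1)M,\qquad \Lambda=e^{\|V\|_\infty+A+2},\qquad L=2\Lambda^2,
\]
and note that $L\ge M$. Let $L^\infty_\C$ be the Banach algebra of bounded complex functions on $\Tn$, and consider its open convex subset
\[
\cD=\{\phi\in L^\infty_\C:\ \|\re\phi\|_\infty<A+2,\ \|\im\phi\|_\infty<1\}.
\]

\begin{lemma}[Gibbs map]\label{lem-gibbs}
The map $\Gamma:\cD\to L^\infty_\C$ is holomorphic. For $\phi,\psi\in\cD$ and $q\in\{2,\infty\}$,
\[
\|\Gamma(\phi)\|_\infty\le L,\qquad
\|\Gamma(\phi)-\Gamma(\psi)\|_q\le2L^2\|\phi-\psi\|_q .
\]
If $\phi\in\cD$ is real, then $\Gamma(\phi)$ is a probability density and $\Gamma(\phi)\ge1/L$.
\end{lemma}

\begin{proof}
On $\cD$ we have $|e^{-V-\phi}|\le\Lambda$ and $\re e^{-V-\phi}\ge\Lambda^{-1}\cos1\ge(2\Lambda)^{-1}$. Thus the denominator of $\Gamma$ has modulus between $(2\Lambda)^{-1}$ and $\Lambda$. This gives holomorphy and the pointwise bounds. The derivative
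\[
d\Gamma(\phi)[\eta]=-\Gamma(\phi)\Big(\eta-\int\eta\,\Gamma(\phi)\,dx\Big)
\]
has $L^q$ norm at most $(L+L^2)\|\eta\|_q\le2L^2\|\eta\|_q$. Integrate it along the segment from $\phi$ to $\psi$.
\end{proof}

\subsection{Freezing the low modes}
Since trigonometric polynomials are dense in $L^1$, we can write
\[
W=W_0+W_1,\qquad \|W_1\|_1\le\frac1{4L^2},
\]
with $W_0$ a real trigonometric polynomial. Let $E$ be the finite-dimensional space of real trigonometric polynomials of degree at most that of $W_0$, with the $L^2$ inner product. Put
\[
B=\{a\in E:\|a\|_\infty\le A\},\qquad U=\{a\in E:\|a\|_\infty<A+1\}.
\]
Since $\|W_0\|_1\le\|W\|_1+1$, we have $W_0*\rho\in B$ for every $\rho\in\cP_M$.

\begin{lemma}[frozen equilibria]\label{lem-frozen}
There is a real analytic map $U\ni a\mapsto\rho_a\in L^\infty$ such that each $\rho_a$ is a probability density with $\rho_a\ge1/L$ and
\begin{equation}\label{fixed}
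\rho_a=\Gamma(a+W_1*\rho_a).
\end{equation}
Moreover, if $\rho\in\cP_M$ and $a=W_0*\rho$, then
\begin{equation}\label{close}
\|\rho-\rho_a\|_2\le2\cR(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega=\{a\in E+iE:\re a\in U,\ \|\im a\|_\infty<\frac12\}$, and let $\cK$ be the closed ball of radius $L$ about $0$ in $L^\infty_\C$. For $a\in\Omega$ and $u\in\cK$ we have $\|W_1*u\|_\infty\le\frac14$, so $a+W_1*u\in\cD$. By Lemma~\ref{lem-gibbs} and Young's inequality, $T_au:=\Gamma(a+W_1*u)$ maps $\cK$ into itself and
\begin{equation}\label{contraction}
\|T_au-T_av\|_q\le\tfrac12\|u-v\|_q,\qquad u,v\in\cK,\quad q\in\{2,\infty\}.
\end{equation}
Taking $q=\infty$, we obtain a fixed point $\rho_a\in\cK$. The iterates $T_a^k1$ are holomorphic in $a$, and $\|T_a^k1-\rho_a\|_\infty\le2^{1-k}L$ for all $a\in\Omega$. By Cauchy's formula, their uniform limit $\rho_a$ is holomorphic on $\Omega$. For real $a$ the iterates are real, so Lemma~\ref{lem-gibbs} shows that $\rho_a$ is a probability density with $\rho_a\ge1/L$.

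If $\rho\in\cP_M$ and $a=W_0*\rho$, then $\rho\in\cK$ and $T_a\rho=\Gamma(W*\rho)$. Taking $q=2$ in \eqref{contraction}, we get
\[
\|\rho-\rho_a\|_2\le\|\rho-T_a\rho\|_2+\|T_a\rho-T_a\rho_a\|_2
\le\cR(\rho)+\tfrac12\|\rho-\rho_a\|_2,
\]
which is \eqref{close}.
\end{proof}

\section{{\L}ojasiewicz inequality}\label{sec-res}

Define the \emph{reduced energy} $f:U\to\R$ by $f(a)=\cF(\rho_a)$. With the principal branch of the logarithm, \eqref{energy} is holomorphic on the open set $\{u\in L^\infty_\C:\operatorname{ess\,inf}\re u>0\}$. Hence $f$ is real analytic by Lemma~\ref{lem-frozen}.

\begin{lemma}[comparison with the reduced energy]\label{lem-compare}
There is $C<\infty$ such that, for all $\rho\in\cP_M$ and $a=W_0*\rho$,
\[
|\nabla f(a)|\le C\,\cR(\rho),\qquad |\cF(\rho)-f(a)|\le C\,\cR(\rho)^2 .
\]
\end{lemma}

\begin{proof}
Put $h=\rho-\rho_a$. Taking logarithms in \eqref{fixed} and using $a=W_0*\rho$, we find
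\begin{equation}\label{firstvar}
\log\rho_a+V+W*\rho_a=-W_0*h+\text{constant}.
\end{equation}
Since $W$ is even, the left-hand side is the first variation of $\cF$ at $\rho_a$, up to a constant. For $\xi\in E$, the derivative $\partial_\xi\rho_a$ has mean zero, so
\[
df(a)[\xi]=-\int(W_0*h)\,\partial_\xi\rho_a\,dx .
\]
The derivative of $a\mapsto\rho_a$ is bounded on the compact set $B$. Therefore $|\nabla f(a)|\le C\|h\|_2$.

Next, expand \eqref{energy} about $\rho_a$ and use \eqref{firstvar} together with $\int h\,dx=0$. This gives the identity
\[
\cF(\rho)-f(a)=\int\rho\log\frac{\rho}{\rho_a}\,dx-\int h\,(W_0*h)\,dx+\frac12\int h\,(W*h)\,dx .
\]
By Jensen's inequality and $\log s\le s-1$, the first term lies between $0$ and $\int h^2/\rho_a\,dx\le L\|h\|_2^2$. By Young's inequality, the other two are bounded in absolute value by $C\|h\|_2^2$. Both claims now follow from \eqref{close}.
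\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-res}]
Cover the compact set $B\cap\{f=\ell\}$, which may be empty, by finitely many open sets on which $|f-\ell|\le1$ and \eqref{classical} holds with $f(a_0)=\ell$. On the part of $B$ outside these sets, $|f-\ell|$ has a positive lower bound. Taking the largest of the exponents, we obtain $\theta\in[1/2,1)$, $\delta\in(0,1]$ and $C<\infty$ such that
\begin{equation}\label{uniform}
|f(a)-\ell|^\theta\le C|\nabla f(a)|\quad\text{whenever }a\in B\text{ and }|f(a)-\ell|\le2\delta .
\end{equation}

Let $\rho\in\cP_M$ with $\zeta:=|\cF(\rho)-\ell|\le\delta$, and let $a=W_0*\rho\in B$. If $|\cF(\rho)-f(a)|\ge\zeta/2$, then Lemma~\ref{lem-compare} gives
\[
\zeta^\theta\le\zeta^{1/2}\le C\,\cR(\rho).
\]
Otherwise $\zeta/2\le|f(a)-\ell|\le2\delta$, and \eqref{uniform} and Lemma~\ref{lem-compare} give
\[
(\zeta/2)^\theta\le C|\nabla f(a)|\le C\,\cR(\rho).\qedhere
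\]
\end{proof}

\section{Proofs of main theorems}\label{sec-main}

\subsection{Proof of Theorem~\ref{thm-LS}}

\begin{lemma}[dissipation controls the residual]\label{lem-poincare}
Assume \textup{(\ref{H1})}, and let $L$ be as in Section~\ref{sec-gibbs}. Then $\cR(\rho)^2\le ML^4\,\cI(\rho)$ for all $\rho\in\cP_M$.
\end{lemma}

\begin{proof}
We may assume $\cI(\rho)<\infty$. Since $\|W*\rho\|_\infty\le A$, Lemma~\ref{lem-gibbs} shows that $\gamma=\Gamma(W*\rho)$ takes values in $[1/L,L]$. Thus $w=\rho/\gamma\le ML$. As $\nabla w=0$ almost everywhere on $\{w=0\}$, \eqref{fisher} gives $\|\nabla w\|_2^2\le ML^2\,\cI(\rho)$.

The mean of $w$ with respect to $\gamma\,dx$ is $1$, and the mean minimizes the quadratic deviation. With $\bar w=\int w\,dx$, the Poincar\'e inequality on $\Tn$ therefore yields
\[
\cR(\rho)^2\le L\int(w-1)^2\gamma\,dx\le L\int(w-\bar w)^2\gamma\,dx\le L^2\|\nabla w\|_2^2 .\qedhere
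\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-LS}]
The first statement follows from Theorem~\ref{thm-res} and Lemma~\ref{lem-poincare}. For the second, take $M=\|\rho_*\|_\infty+1$ and $\ell=\cF(\rho_*)$. The functional $\cF$ is continuous on $\cP_M$ in the uniform norm, and $W^{1,p}\hookrightarrow L^\infty$ for $p>n$. So, for small $\sigma$, the bound $\|\rho-\rho_*\|_{W^{1,p}}\le\sigma$ forces $\rho\in\cP_M$ and $|\cF(\rho)-\ell|\le\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-conv}}
The smoothing estimate below is a routine use of Duhamel's formula. We need the singular Gr\"onwall lemma \cite[Lemma~7.1.1]{Henry} in the following form. If $\alpha,\kappa\in[0,1)$ and $0\le u\in L^1(0,1)$ satisfies
\[
u(t)\le Kt^{-\alpha}+K\int_0^t(t-\tau)^{-\kappa}u(\tau)\,d\tau\qquad(0<t\le1),
\]
then $u(t)\le C(K,\alpha,\kappa)\,t^{-\alpha}$ on $(0,1]$.

\begin{lemma}[smoothing estimate]\label{lem-smooth}
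Under the hypotheses of Theorem~\ref{thm-conv}, $\rho$ is a positive classical solution for $t>0$, and $\sup_{t\ge t_0}\|\rho(t)\|_{C^k}<\infty$ for all $t_0>0$ and $k\ge0$.
\end{lemma}

\begin{proof}
We may assume $p<\infty$. Let $b=\nabla V+\nabla W*\rho$. By (\ref{H2}), $\nabla W\in L^s$ for $1\le s<\frac n{n-1}$ (for all $s$ if $n=1$). Young's inequality and \eqref{noblowup} then bound $b(t)$ in $L^r$, uniformly in $t$, whenever $\frac1r>\frac1p-\frac1n$. Since $p>n/2$, we can fix such an $r\in(n,\infty)$.

Each Fourier coefficient of $\rho$ solves a linear ordinary differential equation with a locally integrable source. Solving these equations gives, for $s,t>0$,
\begin{equation}\label{duhamel}
\rho(s+t)=e^{t\Delta}\rho(s)+\int_0^t\nabla\cdot e^{(t-\tau)\Delta}(\rho b)(s+\tau)\,d\tau .
\end{equation}
For $0<t\le1$ and $1\le m\le q\le\infty$, the standard heat kernel bounds imply
\begin{equation}\label{LqLm}
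\|\rho(s+t)\|_q\le Ct^{-\frac n{2p}}
+C\int_0^t(t-\tau)^{-\frac12-\frac n2(\frac1m-\frac1q)}\|(\rho b)(s+\tau)\|_m\,d\tau,
\end{equation}
with $C$ independent of $s$. Note that $\frac n{2p}<1$.

\smallskip
\noindent\emph{Step 1: $\|\rho(\cdot)\|_\infty\in L^1_\loc(0,\infty)$.}
Fix $\eta\in(\frac1r,\frac1n)$. Suppose that $\|(\rho b)(\cdot)\|_m\in L^1_\loc$; this holds for $m=1$ by the definition of a solution. Define $q$ by $\frac1q=\max(\frac1m-\eta,0)$. The kernel in \eqref{LqLm} is then integrable, so integration in $t$ gives $\|\rho(\cdot)\|_q\in L^1_\loc$. If $q=\infty$, we are done. Otherwise, by H\"older's inequality, the supposition holds again with $\frac1m$ replaced by $\frac1q+\frac1r=\frac1m-(\eta-\frac1r)$. We reach $q=\infty$ after finitely many repetitions.

\smallskip
\noindent\emph{Step 2: a uniform bound.}
Take $q=\infty$ and $m=r$ in \eqref{LqLm}, and use $\|\rho b\|_r\le C\|\rho\|_\infty$. By Step~1, the Gr\"onwall lemma applies to $u(t)=\|\rho(s+t)\|_\infty$, with $\kappa=\frac12+\frac n{2r}<1$. Hence $\|\rho(s+t)\|_\infty\le Ct^{-n/(2p)}$ for all $s>0$ and $0<t\le1$. Thus $\sup_{t\ge t_0}\|\rho(t)\|_\infty<\infty$ for every $t_0>0$.

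\smallskip
\noindent\emph{Step 3: derivatives.}
Let $X_j=W^{j/2,\infty}$ for even $j\ge0$, and let $X_j$ be the H\"older space $C^{j/2}$ for odd $j$. Each $X_j$ is an algebra on which convolution with $\nabla W\in L^1$ is bounded. Therefore
\[
\|\rho b\|_{X_j}\le C\|\rho\|_{X_j}(1+\|\rho\|_{X_j}).
\]
We also have the heat estimate
\[
\|\nabla e^{t\Delta}u\|_{X_{j+1}}\le Ct^{-3/4}\|u\|_{X_j},\qquad 0<t\le1 .
\]
For $j=0$ it follows by interpolating the bounds for $\nabla e^{t\Delta}$ and $\nabla^2e^{t\Delta}$ on $L^\infty$. For $j=1$ it follows because derivatives of the heat kernel have mean zero. The other cases follow by differentiation.

Now apply \eqref{duhamel} over intervals of a fixed length $t_0\le1$. If $\rho$ is bounded in $X_j$ on $[t_0,\infty)$, it follows that $\rho$ is bounded in $X_{j+1}$ on $[2t_0,\infty)$. As $t_0$ is arbitrary, induction from Step~2 proves the $C^k$ bounds.

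These bounds and weak continuity make $\rho$ continuous in time with values in every $C^k$. By \eqref{MV}, it is then $C^1$ in time. Finally, $\rho\ge0$ has mass one and solves $\partial_t\rho=\Delta\rho+b\cdot\nabla\rho+(\nabla\cdot b)\rho$, whose coefficients are bounded for $t\ge t_0$. The strong maximum principle gives $\rho>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conv}]
By Lemma~\ref{lem-smooth}, there is $M$ such that $\rho(t)\in\cP_M$ for $t\ge1$. With $v=-\nabla(\log\rho+V+W*\rho)$ we have
\[
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad
\frac d{dt}\cF(\rho(t))=-\int|v|^2\rho\,dx=-\cI(\rho(t)).
\]
Since $\cF$ is bounded on $\cP_M$, the energy decreases to a finite limit $\ell$. Put $\zeta(t)=\cF(\rho(t))-\ell$. By Theorem~\ref{thm-LS}, inequality \eqref{eq-LS} holds at $\rho(t)$ for all large $t$. For such $t$, as long as $\zeta>0$,
\[
-\frac d{dt}\zeta^{1-\theta}=(1-\theta)\,\zeta^{-\theta}\,\cI(\rho)\ge c(1-\theta)\,\cI(\rho)^{1/2}.
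\]
If $\zeta$ reaches $0$, then $\zeta$ and $\cI(\rho)$ vanish from then on. In either case,
\begin{equation}\label{length}
\int_t^\infty\cI(\rho(s))^{1/2}\,ds\le\frac{\zeta(t)^{1-\theta}}{c(1-\theta)}\qquad\text{for all large }t.
\end{equation}

For $\psi\in C^\infty(\Tn)$, the Cauchy--Schwarz inequality gives
\[
\Big|\frac d{dt}\int\psi\rho\,dx\Big|=\Big|\int\nabla\psi\cdot v\,\rho\,dx\Big|
\le\|\nabla\psi\|_\infty\,\cI(\rho)^{1/2}.
\]
By \eqref{length}, $\rho(t)$ therefore converges in distributions. By Lemma~\ref{lem-smooth} and the Arzel\`a--Ascoli theorem, it converges in every $C^k$ to a smooth probability density $\rho_*$.

By \eqref{length} again, $\cI(\rho(t_j))\to0$ along some sequence $t_j\to\infty$. Lemma~\ref{lem-poincare} then gives $\rho_*=\Gamma(W*\rho_*)$. Hence $\rho_*>0$ and $\nabla\rho_*+\rho_*\nabla(V+W*\rho_*)=0$, so $\rho_*$ is stationary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-rate}]
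In the notation above, $\ell=\cF(\rho_*)$, and \eqref{length} holds with the given $c$ and $\theta$. The flow of $v$ transports $\rho(t)$ to $\rho(t')$ for $t'>t$. Using it as a coupling and applying Minkowski's inequality, we get $d_2(\rho(t),\rho(t'))\le\int_t^{t'}\cI(\rho(s))^{1/2}ds$. Letting $t'\to\infty$ gives
\[
d_2(\rho(t),\rho_*)\le C\zeta(t)^{1-\theta}\qquad\text{for large }t.
\]
Moreover, $\zeta'\le-c^2\zeta^{2\theta}$ for large $t$. Thus $\zeta(t)\le Ce^{-c^2t}$ if $\theta=\frac12$, and $\zeta(t)\le Ct^{-1/(2\theta-1)}$ if $\theta>\frac12$. This proves the rates for large $t$. Since $d_2$ is bounded on the torus, they hold for all $t\ge1$ after enlarging $C$.
\end{proof}

\section{Application}\label{sec-app}

Because Theorem~\ref{thm-LS} is uniform on $\cP_M$, it restricts the energies of equilibria. For the Keller--Segel system, a finiteness statement of this kind is obtained in \cite{CS} from the local inequality and compactness of the set of equilibria.

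\begin{corollary}[finitely many energy levels]
Assume \textup{(\ref{H1})} and let $M\ge1$. Then $\cF$ takes only finitely many values on $\{\rho\in\cP_M:\rho=\Gamma(W*\rho)\}$.
\end{corollary}

\begin{proof}
The set of these values is bounded. If it had an accumulation point $\ell$, some $\rho\in\cP_M$ would satisfy $\cI(\rho)=0$ and $0<|\cF(\rho)-\ell|\le\delta$, with $\delta$ as in Theorem~\ref{thm-LS}. This contradicts \eqref{eq-LS}.
\end{proof}

\end{document}
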